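# A short proof of the Rupel–Stella theorem on rank two dominance regions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rupel and Stella determined the dominance regions of $\mathbf g$-vectors in rank two cluster algebras. We give a short, self-contained proof of their theorem. Dominance is termwise comparison of solutions of $m_{k-1}+m_{k+1}=(q+q^{-1})\max(m_k,0)$. Along every solution, the quantity $\max(qm_{k+1},q^{-1}m_{k-1})-m_k$ is multiplied by $q$ at each step. This identity reduces the infinitely many dominance conditions to the stated inequalities, in affine and wild type at once.

## 1. Introduction

### The theorem

Fix $b,c>0$ with $bc\ge4$. Write $[x]_+=\max(x,0)$ and $\Delta=\sqrt{bc(bc-4)}$. The $\mathbf g$-vectors of the cluster algebra $\mathcal A(b,c)$ mutate by the following bijections of $\mathbb R^2$:
$$\phi_1(x,y)=(-x,\;y+c[x]_+),\qquad \psi(x,y)=(x+b[y]_+,\;-y).$$
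In the notation of [RS], $\psi=\phi_{-1}^{-1}$. For $j\in\mathbb Z$, put $\phi_{2j}=(\psi\phi_1)^j$ and $\phi_{2j+1}=\phi_1\phi_{2j}$. The *dominance region* of $\lambda=(\lambda_0,\lambda_1)$ is
$$\mathcal P_\lambda=\bigcap_{k\in\mathbb Z}\phi_k^{-1}\,\mathcal C_k(\phi_k\lambda),\qquad\text{where}\quad \mathcal C_k(\nu)=\nu+(-1)^k\,(\mathbb R_{\le0}\times\mathbb R_{\ge0}).$$
These regions encode Qin's dominance order, which parametrizes the pointed bases of $\mathcal A(b,c)$ [Q]. The *imaginary cone* $\mathcal I$ is the set of nonnegative combinations of the vectors $(2b,-bc\pm\Delta)$.

**Theorem** (Rupel–Stella [RS, Theorem 1.2]). *If $\lambda\notin\mathcal I$, then $\mathcal P_\lambda=\{\lambda\}$. If $\lambda\in\mathcal I$, then $\mathcal P_\lambda$ is the set of $\mu=(\mu_0,\mu_1)\in\mathbb R^2$ satisfying*
$$
\begin{aligned}
0&\le \tfrac{bc-\Delta}{2b}(\mu_0-\lambda_0)+(\mu_1-\lambda_1)\le -c\lambda_0-\tfrac{bc+\Delta}{2}\lambda_1,\\
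0&\le -\tfrac{bc-\Delta}{2b}(\mu_0-\lambda_0)+(\mu_1-\lambda_1)\le c\lambda_0,\\
0&\le -(\mu_0-\lambda_0)-\tfrac{bc-\Delta}{2c}(\mu_1-\lambda_1)\le \tfrac{bc+\Delta}{2}\lambda_0+b\lambda_1,\\
0&\le -(\mu_0-\lambda_0)+\tfrac{bc-\Delta}{2c}(\mu_1-\lambda_1)\le -b\lambda_1.
\end{aligned}\tag{1}
$$

In [RS], the numbers $b,c,\lambda_0,\lambda_1$ are integers. Here they may be real.

### Previous work

To my knowledge, the original proof is the only one that covers the whole theorem. For $\lambda\in\mathcal I$, it has three stages [RS, §§2–4].

1. It develops two-parameter Chebyshev polynomials, including addition formulas, closed forms, and the monotone convergence of their ratios.
2. It computes each region $\phi_k^{-1}\mathcal C_k(\phi_k\lambda)$ by an induction that follows four boundary pieces through the domains of linearity of $\phi_2^{-1}$. The cases depend on the sign and parity of $k$.
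3. It intersects these regions by taking limits in six infinite families of inequalities.

For $\lambda\notin\mathcal I$, it uses the fact that $\lambda$ is the $\mathbf g$-vector of a cluster monomial.

Reading, Rupel and Stella [RRS] later determined the dominance regions in finite and affine type in every rank. In rank two, these types are $bc\le4$.

### What is new

The contribution is the proof. Its main new ingredient is the piecewise-linear eigenfunction of mutation in Lemma 4, which is verified by two substitutions. Together with an elementary ratio bound, it replaces all three stages above. We need no Chebyshev polynomials, no description of the shapes of the individual regions, and no limits of half-planes. The cases $bc=4$ and $bc>4$ are treated together. No outside result is used.

Several ingredients have antecedents.

- Solutions of tropical exchange recurrences are known as tropical friezes or cluster-additive functions [G, Ri]. Their relation to tropical points is developed in [CSL].
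- Rescaling an exchange matrix is a standard device [Re, §7], and Lemma 2 is a standard estimate of Harnack type.
- For $b=c=2$, our eigenfunction is the tropicalization of the conserved quantity $(x_{k-1}+x_{k+1})/x_k$ of the Kronecker cluster algebra [SZ].
- Machacek and Ovenhouse [MO] found a conserved quantity for tropical rank two mutation with real parameters. The function used here is instead rescaled at each step when $bc>4$.

## 2. Dominance as comparison of sequences

Put $a=\sqrt{bc}\ge2$, and define $q\ge1\ge t>0$ by
$$q+t=a,\qquad qt=1.$$
Then $qa=q^2+1$, $\;bc+\Delta=2aq$, and $bc-\Delta=2at$.

A *frieze* is a real sequence $m=(m_k)_{k\in\mathbb Z}$ satisfying
$$m_{k-1}+m_{k+1}=a[m_k]_+\qquad\text{for all }k.\tag{2}$$
Any two consecutive terms can be chosen freely and determine the frieze. The *frieze of* $\mu\in\mathbb R^2$ is the one with
$$m_{-1}=-\sqrt b\,\mu_1,\qquad m_0=\sqrt c\,\mu_0.$$
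Throughout, $m$ is the frieze of $\mu$ and $\ell$ is the frieze of $\lambda$. Inequalities between sequences are termwise.

**Lemma 1.** *We have $\mu\in\mathcal P_\lambda$ if and only if $m\le\ell$.*

*Proof.* Put
$$v_k=\Big(\frac{m_k}{\sqrt c},\,-\frac{m_{k-1}}{\sqrt b}\Big)\ \text{ for $k$ even},\qquad v_k=\Big(-\frac{m_{k-1}}{\sqrt c},\,\frac{m_k}{\sqrt b}\Big)\ \text{ for $k$ odd}.$$
Equation (2) says that $v_{k+1}=\phi_1(v_k)$ for even $k$ and $v_{k+1}=\psi(v_k)$ for odd $k$. Since $v_0=\mu$, we get $v_k=\phi_k\mu$ for all $k\in\mathbb Z$. The same formulas hold for $\lambda$ and $\ell$. For either parity, the condition $\phi_k\mu\in\mathcal C_k(\phi_k\lambda)$ therefore reads $m_{k-1}\le\ell_{k-1}$ and $m_k\le\ell_k$. ∎

## 3. Three facts about sequences

**Lemma 2.** *If a sequence $d\ge0$ satisfies $d_{k-1}+d_{k+1}\le ad_k$ for all $k\in\mathbb Z$, then $d_k\le qd_{k\pm1}$ for all $k$.*

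*Proof.* Put $e_k=qd_{k+1}-d_k$. The hypothesis gives
$$e_k\le q(ad_k-d_{k-1})-d_k=qe_{k-1}.$$
If some $e_j<0$, then $d_{k+1}-d_k\le e_k\le e_j<0$ for all $k\ge j$. This makes $d_k$ negative for large $k$, a contradiction. Hence $d_k\le qd_{k+1}$ for all $k$. Reversing the sequence gives the other inequality. ∎

**Lemma 3.** *If $\mu\in\mathcal I$, then $m\ge0$. If $\mu\notin\mathcal I$, then $m$ has two consecutive nonpositive terms.*

*Proof.* In the coordinates $(m_{-1},m_0)$, the cone $\mathcal I$ is spanned by $(t,1)$ and $(q,1)$. So the friezes of its points are the nonnegative sequences $Aq^k+Bt^k$ with $A,B\ge0$.

Conversely, if $m\ge0$, then Lemma 2 gives $tm_0\le m_{-1}\le qm_0$, so $\mu\in\mathcal I$. Thus if $\mu\notin\mathcal I$, some $m_j$ is negative. Then $m_{j-1}+m_{j+1}=0$ by (2), so one of the neighbors of $m_j$ is nonpositive. ∎

For a frieze $m$, define
$$E_k(m)=\max(qm_{k+1},\,tm_{k-1})-m_k.$$

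**Lemma 4.** *Let $m$ be any frieze.*

*(i) For every $k$, writing $x=m_{k-1}$ and $y=m_k$, we have*
$$E_k(m)=\max(q^2y-qx,\;-qx-y,\;tx-y)=qE_{k-1}(m).\tag{3}$$
*In particular, $E_k(m)=q^kE_0(m)$.*

*(ii) We have $E_k(m)\ge qm_{k+1}-m_k$ for every $k$. Equality holds for at least one $k$, and it holds for all $k$ if $m\ge0$.*

*Proof.* (i) For the first equality, substitute $m_{k+1}=\max(ay,0)-x$ into
$$E_k(m)=\max(qm_{k+1},\,tx)-y$$
and use $qa-1=q^2$. For the second, substitute $m_{k-2}=\max(ax,0)-y$ into
$$qE_{k-1}(m)=\max(q^2y,\,m_{k-2})-qx$$
and use $a-q=t$.

(ii) The inequality is clear, and equality holds exactly when $qm_{k+1}\ge tm_{k-1}$. If $m\ge0$, this is true for all $k$, since $tm_{k-1}\le m_k\le qm_{k+1}$ by Lemma 2. Otherwise, Lemma 3 gives a $k$ with $m_{k-1},m_k\le0$. Then $m_{k+1}=-m_{k-1}$, so $qm_{k+1}\ge0\ge tm_{k-1}$. ∎

## 4. Proof of the theorem

Put $d=\ell-m$. By Lemma 1, we must determine when $d\ge0$.

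### The case $\lambda\notin\mathcal I$

By Lemma 3, there is a $k$ with $\ell_{k-1},\ell_k\le0$. Suppose $d\ge0$. Then $m_{k-1},m_k\le0$ as well, so (2) gives
$$d_{k-2}+d_k=0,\qquad d_{k-1}+d_{k+1}=0.$$
All four terms are nonnegative, so $d_{k-1}=d_k=0$. Hence $m=\ell$ and $\mu=\lambda$. Since $\lambda\in\mathcal P_\lambda$, we conclude that $\mathcal P_\lambda=\{\lambda\}$.

### The case $\lambda\in\mathcal I$

Now $\ell\ge0$ by Lemma 3. Put
$$X=\ell_{-1}=-\sqrt b\,\lambda_1,\qquad Y=\ell_0=\sqrt c\,\lambda_0,$$
$$\xi=d_{-1}=\sqrt b\,(\mu_1-\lambda_1),\qquad \eta=d_0=-\sqrt c\,(\mu_0-\lambda_0).$$
Multiplying the first two rows of (1) by $\sqrt b$ and the last two by $\sqrt c$ turns (1) into
$$
\begin{aligned}
0&\le\xi-t\eta\le a(qX-Y),\\
0&\le\xi+t\eta\le aY,\\
0&\le\eta-t\xi\le a(qY-X),\\
0&\le\eta+t\xi\le aX.
\end{aligned}\tag{4}
$$
We show that (4) is equivalent to $d\ge0$.

By Lemma 4,
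$$q^k\big(E_0(\ell)-E_0(m)\big)=E_k(\ell)-E_k(m)\le qd_{k+1}-d_k$$
for all $k$, with equality for at least one $k$. Therefore $d_k\le qd_{k+1}$ holds for all $k$ if and only if $E_0(m)\le E_0(\ell)$.

Here $E_0(\ell)=q\ell_1-\ell_0=q^2Y-qX$, while $E_0(m)$ is the maximum in (3) at $x=X-\xi$, $y=Y-\eta$. Bounding its three terms in turn by $q^2Y-qX$ gives
$$d_k\le qd_{k+1}\text{ for all }k\iff
\begin{cases}0\le\eta-t\xi,\\ \xi+t\eta\le aY,\\ \eta-t\xi\le a(qY-X).\end{cases}\tag{5}$$
The reflection $k\mapsto-1-k$ preserves (2) and the condition $\ell\ge0$. It exchanges $X$ with $Y$ and $\xi$ with $\eta$. Applying (5) to the reflected friezes gives
$$d_k\le qd_{k-1}\text{ for all }k\iff
\begin{cases}0\le\xi-t\eta,\\ \eta+t\xi\le aX,\\ \xi-t\eta\le a(qX-Y).\end{cases}\tag{6}$$

Suppose $d\ge0$. Since
$$d_{k-1}+d_{k+1}=a\big(\ell_k-[m_k]_+\big)\le ad_k,$$
Lemma 2 gives the left sides of (5) and (6). Their right sides are six of the eight inequalities in (4). The other two, $0\le\xi+t\eta$ and $0\le\eta+t\xi$, hold because $\xi,\eta\ge0$.

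Conversely, suppose (4) holds. Adding the lower bounds in its last two rows gives $d_0=\eta\ge0$. By (5) and (6), $d_{k\pm1}\ge td_k$ for all $k$. Induction in both directions from $k=0$ gives $d\ge0$. This proves the theorem. ∎

## 5. Remarks

**Wild type.** If $bc>4$, then $q>1$, and $d_0\le qd_1\le q^2d_0$ already forces $d_0\ge0$. So the lower bounds in the second and fourth rows of (1) are redundant. Writing $\bar m_k=m_{-1-k}$, we see that for $\lambda\in\mathcal I$ dominance is decided by two numbers:
$$\mu\in\mathcal P_\lambda\iff E_0(m)\le E_0(\ell)\ \text{ and }\ E_0(\bar m)\le E_0(\bar\ell).$$

**Affine type.** If $bc=4$ and $\lambda\in\mathcal I$, then $q=t=1$ and $X=Y$. The system (4) becomes $0\le\xi=\eta\le Y$, so $\mathcal P_\lambda$ is the segment from $0$ to $\lambda$.
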